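# Good reduction of Calabi–Yau varieties is determined neither by cohomology nor by the derived category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cynk and van Straten found a degeneration of Calabi–Yau threefolds with trivial monodromy and no smooth filling, whose special fibre has a crepant resolution. We construct such degenerations in every dimension $n\ge3$, over $\mathbb C$ and at every odd prime, each with the same motive and the same cohomology ring as a Calabi–Yau variety with good reduction. In dimensions 4 and 5 we construct derived equivalent Calabi–Yau families of which only one has potentially good reduction. In dimension 5 they also have the same integral polarized variation of Hodge structure.

## 1. Introduction

A *Calabi–Yau $n$-fold* over a field of characteristic zero is a smooth projective, geometrically simply connected variety with trivial canonical bundle and $H^i(\mathcal O)=0$ for $0<i<n$.

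Let $X$ be one over the fraction field $K$ of a discrete valuation ring $R$. A *smooth filling* of $X$ is a smooth proper algebraic space over some discrete valuation ring $R'$ dominating $R$, whose generic fibre has trivial canonical bundle and is birational to $X\otimes_K\operatorname{Frac}R'$. Thus we allow base change and a change of birational model.

### Known results

By Kulikov and Persson–Pinkham, a degeneration of K3 surfaces with finite monodromy can be filled smoothly after base change. Kollár, Laza, Saccà and Voisin [KLSV] extended this to hyperkähler manifolds. Lieblich and Olsson [LO, §5] showed that potentially good reduction of K3 surfaces passes to Fourier–Mukai partners.

For Calabi–Yau varieties of higher dimension, the following is known.

* Degenerations with an $A_2$ point in dimension 3, or a node in dimension 4, give counterexamples to the monodromy criterion (Clemens, Friedman, Morgan, Voisin, Wang; see the introduction of [KLSV]).
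* Cynk and van Straten [CvS] gave a threefold counterexample whose special fibre is double along a line with four pinch points and has a crepant resolution.
* Chmiel and Oczko [CO] transferred this example to $\mathbb Q_p(\sqrt p)$ for $p>5$. Its $H^3$ is unramified for $\ell\ne p$ and crystalline for $\ell=p$, but it does not have potentially good reduction.
* Lunardon and Nicaise [LN] obstruct smooth fillings by the motivic zeta function, and apply this to the Cynk–van Straten example. Eriksson and Freixas i Montplet [EF] give a numerical obstruction using analytic torsion.

These results show that one cohomological condition, trivial monodromy, is insufficient. They leave open whether a finer condition on the variation of Hodge structure, the Galois representations or the derived category characterizes good reduction. For instance, the limit Hodge structure in [CvS] splits off an elliptic curve, which one might hope to use as an obstruction.

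### New results

**Theorem A.** *Let $n\ge3$. There are a discrete valuation ring $R$ and two deformation equivalent Calabi–Yau $n$-folds $X,Y$ over $K=\operatorname{Frac}R$ with the properties below. One can take for $R$ a local ring of a smooth complex curve. For any odd prime $p$, one can instead take a local ring of a number field at a prime above $p$.*

1. *$Y$ has a smooth projective model over $R$, but $X$ has no smooth filling.*
2. *$X$ and $Y$ have isomorphic Chow motives with rational coefficients. For every prime $\ell$, including $2$ and $p$, there is a Galois-equivariant isomorphism of graded rings*
$$H^*(X_{\bar K},\mathbb Z_\ell)/\mathrm{tors}\;\cong\;H^*(Y_{\bar K},\mathbb Z_\ell)/\mathrm{tors}$$
*preserving a polarization. In the complex case it comes from an isomorphism of variations of Hodge structure over $\mathbb Z_{(\ell)}$.*
3. *$X$ has a flat projective model with trivial relative dualizing sheaf, whose special fibre is singular exactly along two disjoint copies of $\mathbb P^{n-2}$. Blowing them up gives a crepant resolution. For $n=3$ they are double lines with four pinch points each, and $(h^{1,1},h^{1,2})(X)=(41,5)$.*

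In particular, the rational cohomology of $X$ has trivial monodromy in the complex case. In the arithmetic case it is unramified for $\ell\neq p$ and crystalline for $\ell=p$. So Theorem A extends the phenomena of [CvS] and [CO] to all $n\ge3$ and all odd $p$. Its main new content is the partner $Y$: **no condition on the data in (2), even combined with the deformation type, can characterize potentially good reduction.**

**Theorem B.** *Let $n\in\{4,5\}$. There are flat projective families $\mathcal X,\mathcal Y$ over a neighbourhood of $0\in\mathbb A^1_{\mathbb Q}$, whose fibres for $t\ne0$ are deformation equivalent Calabi–Yau $n$-folds with $b_2=1$, such that:*

1. *$\mathcal Y$ is smooth, but $\mathcal X$ has no smooth filling at $t=0$ whose special fibre is a scheme.*
2. *After a finite base change, the generic fibres are derived equivalent.*
3. *If $n=5$, then after a finite base change there is an isomorphism of integral variations of Hodge structure $H^*(X_t,\mathbb Z)\cong H^*(Y_t,\mathbb Z)$ over a punctured disc, preserving degrees, cup products and the hyperplane class.*
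4. *For a suitable volume form, the motivic zeta function of $\mathcal X$ over $\mathbb C((t))$ is a constant multiple of $T/(1-T)$, as it is for a family with good reduction.*
5. *For all but finitely many primes $p$, the fibres at $t=p$ are derived equivalent over a number field, $Y_p$ has good reduction at $p$, and $X_p$ has no smooth filling at $p$ whose special fibre is a scheme.*

The condition that the special fibre be a scheme is part of the definition of good reduction in [CO]. It holds for all projective fillings. Thus **potentially good reduction of Calabi–Yau varieties is not a derived invariant, and is not determined by the integral polarized variation of Hodge structure.**

In Theorem A the isomorphism depends on $\ell$: one isomorphism serves for all $\ell\ne3$, and another for $\ell=3$. We do not settle whether B(2) or B(3) can occur for threefolds.

## 2. Two standard lemmas

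**Lemma 1.** *Let $V,W$ be birational proper algebraic spaces over an algebraically closed field. Suppose that $V$ is normal with a nowhere vanishing top form on its smooth locus, and that $W$ is smooth with trivial canonical bundle. Then the birational map restricts to an open immersion $U\to W$ with $\operatorname{codim}(V\setminus U)\ge2$. If $V$ is smooth, then $b_i(V)=b_i(W)$ for $i=1,2$.*

*Proof.* The map is defined on a smooth open set $U$ whose complement has codimension at least two. Regular functions on $U$ are constant, so the pullback of a volume form of $W$ vanishes nowhere. Hence $U\to W$ is étale and birational, and so an open immersion.

If $V$ is smooth, then by symmetry $V$ and $W$ are isomorphic in codimension one. Purity gives the last claim. ∎

The next lemma is the Matsusaka–Mumford argument, which is also used in [CO].

**Lemma 2.** *Let $\mathcal X/R$ be a flat projective model of a Calabi–Yau variety $X$. Suppose that its geometric special fibre $X_0$ is integral and birational to a smooth projective variety with a nonzero top form. Then the geometric special fibre $W_0$ of any smooth filling $\mathcal W$ has trivial canonical bundle, is birational to $X_0$, and has $b_i(W_0)=b_i(X)$ for $i=1,2$.*

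*Proof.* We may assume that $R=R'$ is complete with algebraically closed residue field. The relative canonical bundle of $\mathcal W$ is trivial off the irreducible principal divisor $W_0$, hence trivial. The Betti numbers follow from Lemma 1 and smooth proper base change.

The local ring of $\mathcal X$ at the generic point of $X_0$ is a discrete valuation ring, so $\mathcal X\dashrightarrow\mathcal W$ is defined there. Suppose that $X_0$ does not dominate $W_0$. Exceptional divisors over a regular scheme are ruled, by Abhyankar's theorem [Ko, VI.1.2]. Applying this on an étale chart of $\mathcal W$, we find that $X_0$ is separably dominated by a ruled variety of the same dimension. This contradicts the existence of a nonzero top form.

So $X_0$ dominates $W_0$. The two valuation rings then coincide, and so do their residue fields. ∎

## 3. Proof of Theorem A

We attach a Calabi–Yau variety to each curve of genus two. Its rational cohomology depends only on the polarized isogeny class of the Jacobian, while its reduction distinguishes smooth curves from reducible ones. Throughout, $2$ is invertible.

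### 3.1. The Borcea–Voisin construction

We use the construction of [Bo, V] in a form suited to degenerations. Fix a hypersurface $D=\{g=0\}\subset\mathbb P^{n-2}$ of degree $2(n-1)$, smooth over the base. Let $Z$ be the double cover branched along $D$. Let $c$ be the number of geometric components of $D$, so $c=4$ if $n=3$ and $c=1$ otherwise.

Let $P$ be a smooth projective rational surface, or a smooth family of such. Let $B=\{f=0\}\in|-2K_P|$ be a relative divisor. Consider the bundle of lines in $\omega_P^{-1}\oplus\mathcal O(n-1)$ over $P\times\mathbb P^{n-2}$, with fibre coordinates $s_1,s_2$, and put
$$X(P,B)=\{g\,s_1^2=f\,s_2^2\}.$$
This is a flat family of anticanonical divisors, so its relative dualizing sheaf is trivial.

At points with $s_2=0$ the fibres are smooth, because $D$ is. In the chart $f=gs^2$, they are smooth wherever $s\ne0$, since $2gs$ and $s^2dg$ do not both vanish. Hence the singular locus of a fibre is
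$$\operatorname{Sing}(B)\times\mathbb P^{n-2}\times\{s=0\}.\tag{1}$$

Suppose that $B$ is smooth. The double cover $S\to P$ branched along $B$ is a K3 surface. The charts show that $X(P,B)$ is the quotient of $\operatorname{Bl}_{B\times D}(S\times Z)$ by the product of the two covering involutions. With rational or $\mathbb Q_\ell$ coefficients, this gives
$$H^*(X(P,B))=H^*(S\times Z)^+\oplus H^{*-2}(B\times D)(-1),\tag{2}$$
and in particular
$$b_2(X(P,B))=b_2(P)+1+c\,b_0(B).\tag{3}$$

In characteristic zero, $X(P,B)$ is Calabi–Yau. Indeed, the volume forms of $S$ and $Z$ are anti-invariant, so $h^{i,0}=0$ for $0<i<n$. The lifts of the involution to the universal cover of the blow-up all have fixed points, and they generate the whole group $\pi_1(Z)\rtimes\mathbb Z/2$. Here $\pi_1(Z)$ is $\mathbb Z^2$ for $n=3$ and trivial otherwise. So the quotient is simply connected, by Armstrong's theorem [Ar].

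### 3.2. Curves of genus two

Let $M\subset\mathbb A^6$ be the space of tuples $a=(a_1,\dots,a_6)$ with distinct entries. Put
$$C_a:\ y^2=\prod_i(x-a_i),\qquad q_i=u+a_iv+a_i^2w .$$
No three of the lines $q_i=0$ in $\mathbb P^2$ meet. Let $P_a$ be the blow-up of their 15 intersection points, and let $B_a$ be the strict transform of their union. The varieties $X_a=X(P_a,B_a)$ form a smooth projective family over $M$, and
$$b_2(X_a)=17+6c.\tag{4}$$

Let $\iota$ be the hyperelliptic involution. Classically, the map
$$\big((x_1,y_1),(x_2,y_2)\big)\mapsto(u,v,w;\sigma)=(x_1x_2,\,-x_1-x_2,\,1;\,y_1y_2)$$
identifies the double plane $\sigma^2=\prod q_i$ with the quotient of $C_a\times C_a$ by the swap and $(\iota,\iota)$. The covering involution is induced by $(\iota,1)$. The K3 surface $S_a$ resolves the 15 nodes of the double plane, and the exceptional classes are invariant. Therefore
$$H^*(S_a,\mathbb Q)^+=H^*(P_a,\mathbb Q),\qquad H^*(S_a,\mathbb Q)^-=\textstyle\bigwedge^2H^1(C_a,\mathbb Q).\tag{5}$$
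These are identities of local systems on $M(\mathbb C)$. The pairing on the second summand is a fixed multiple of the one induced by the pairing on $H^1(C_a)$. The local systems $H^*(P_a)$ and $H^*(B_a)$ are constant. For $n=3$, formulas (2) and (5) give $b_2=41$ and $b_3=12$, as claimed in A(3).

Let $\gamma:H^1(C_a)\to H^1(C_{a'})$ be a symplectic similitude with multiplier $m$, over $\mathbb Q$ or $\mathbb Q_\ell$. Define $H^*(S_a)\to H^*(S_{a'})$ to be the identity on the first summand of (5) and $m^{-1}\bigwedge^2\gamma$ on the second. This is a ring isomorphism commuting with the involutions.

It is compatible with restriction to the fixed curves, since anti-invariant classes restrict to zero there. It is also compatible with their Gysin maps and normal bundles. These data determine the cohomology ring of the blow-up. So, using the identity on $H^*(Z)$ and $H^*(B\times D)$, we obtain a graded ring isomorphism
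$$\Psi(\gamma):H^*(X_a)\to H^*(X_{a'}).$$
The construction has the following properties.

* $\Psi$ is continuous, respects composition and is trivial on scalars.
* If $\gamma$ is parallel transport along a path in $M$, then so is $\Psi(\gamma)$.
* $\Psi(\gamma)$ is the identity on the constant local system $H^2$. It therefore preserves any polarization of the family over $M$.

The ordering of the $a_i$ gives a level-two structure on $C_a$. We use the classical facts that $S_6\cong\mathrm{Sp}_4(\mathbb F_2)$, and that the monodromy group of $H^1(C_a,\mathbb Z)$ on $M(\mathbb C)$ is the full congruence subgroup $\Gamma(2)\subset\mathrm{Sp}_4(\mathbb Z)$ [AC].

**Lemma 3.** *Let $\gamma:H^1(C_a,\mathbb Z)\to H^1(C_{a'},\mathbb Z)$ be a similitude with odd multiplier $m$ that respects the level-two structures. If $m$ is a square in $\mathbb Z_\ell^\times$, then $\Psi(\gamma)$ identifies $H^*(X_a,\mathbb Z_\ell)/\mathrm{tors}$ with $H^*(X_{a'},\mathbb Z_\ell)/\mathrm{tors}$.*

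*Proof.* After composing with parallel transport, we may assume that $a=a'$ and $\gamma\equiv1\pmod2$. Write $m=\mu^2$ with $\mu\in\mathbb Z_\ell^\times$. Then $\gamma/\mu$ lies in $\mathrm{Sp}_4(\mathbb Z_\ell)$, and it is congruent to $1$ modulo $2$ if $\ell=2$.

Since $\mathrm{Sp}_4(\mathbb Z)\to\mathrm{Sp}_4(\mathbb Z/N)$ is onto for all $N$, the element $\gamma/\mu$ is an $\ell$-adic limit of elements $\gamma_j\in\Gamma(2)$. Each $\Psi(\gamma_j)$ is a monodromy operator, so it preserves the integral lattice. Hence so do $\Psi(\gamma)=\Psi(\gamma/\mu)$ and its inverse. ∎

### 3.3. Degeneration to compact type

Let $\mathfrak m$ be the maximal ideal of $R$. If the $a_i\in R$ are distinct modulo $\mathfrak m$, then $X_a$ has a smooth projective model. The other case we need is
$$a=(\tau\alpha_1,\tau\alpha_2,\tau\alpha_3,a_4,a_5,a_6),\qquad 0\ne\tau\in\mathfrak m,\tag{6}$$
where the $\alpha_i\in R$ are distinct modulo $\mathfrak m$, and $a_4,a_5,a_6$ are units that are distinct modulo $\mathfrak m$.

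**Proposition 4.** *In case (6), $X_a$ has no smooth filling. After a finite extension it has a model as in A(3).*

*Proof.* Substitute $u=\tau u'$ and rescale the $q_i$. This multiplies $f$ by a constant, which we may assume is a square. The lines become
$$u'+\alpha_iv+\tau\alpha_i^2w\quad(i\le3),\qquad \tau a_j^{-1}u'+v+a_jw\quad(j\ge4).$$
Modulo $\mathfrak m$ these are six distinct lines, with two triple points and nine double points.

Near either triple point there are coordinates in which the three lines are $x=0$, $y=0$ and $x+y=\tau'$, where $\tau'$ is a unit multiple of $\tau$. Blow up the section $x=y=0$. The first two lines become disjoint. In the chart $y=xy_1$, the second is $y_1=0$ and the third is
$$x(1+y_1)=\tau' .$$
The other chart is symmetric. So the third divisor is smooth over $R$ except for one node of its special fibre, and it meets the other two transversally along sections that avoid this node.

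Do this at both triple points. Then blow up the remaining 13 sections of intersection, which are now disjoint. We obtain a smooth model $\mathcal P$ of $P_a$ and a divisor $\mathcal B\in|-2K_{\mathcal P/R}|$ extending $B_a$. Its special fibre $B_0$ has eight smooth components, namely the six lines and two exceptional curves. The only singularities of $B_0$ are two nodes.

Put $\mathcal X=X(\mathcal P,\mathcal B)$. By (1), its special fibre $X_0$ is singular along two copies of $\mathbb P^{n-2}$. Near them, after renaming coordinates, $\mathcal X$ has the equation
$$xy=gs^2+\tau' .$$
For $n=3$, the fibre $X_0$ thus has pinch points at the four zeros of $g$. The blow-up of $X_0$ along $x=y=s=0$ has the smooth charts $x'y'=g$, $y'=gs'^2$ and $x'=gs'^2$. It is crepant, because $X_0$ has multiplicity two along a centre of codimension three in the ambient space.

Let $P'$ be the blow-up of the special fibre of $\mathcal P$ at the two nodes of $B_0$. The strict transform $B'\in|-2K_{P'}|$ is smooth with eight components, and $b_2(P')=18$. So $X_0$ is birational to $X(P',B')$, which is smooth with trivial canonical bundle and has $b_2=19+8c$ by (3).

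If a smooth filling existed, Lemmas 1 and 2 would give $b_2(X_a)=19+8c$. This contradicts (4). ∎

### 3.4. An abelian surface with two principal polarizations

The use of binary quadratic forms to study polarizations on products of elliptic curves goes back to Hayashida and Nishi; see [Ka].

**Proposition 5.** *For each kind of ring in Theorem A, there are such a ring $R$, a principally polarized abelian surface $(A,\lambda)$ over $R$, and a Rosati-symmetric endomorphism $\varepsilon$ with $\varepsilon^2-11\varepsilon+1=0$, such that:*

* *$(A,\lambda)$ has geometrically indecomposable generic fibre and geometrically decomposable special fibre;*
* *$\lambda'=\lambda\varepsilon$ is a principal polarization that is geometrically indecomposable on both fibres.*

*Proof.* Any such $\varepsilon$ is invertible and satisfies $(\varepsilon-1)^2=9\varepsilon$ and $(\varepsilon+1)^2=13\varepsilon$. Hence
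$$(\varepsilon-1)^*\lambda=9\lambda',\qquad(\varepsilon+1)^*\lambda=13\lambda',\tag{7}$$
and $\lambda'$ is a principal polarization.

*The special fibre.* Let $k$ be $\mathbb C$ or $\bar{\mathbb F}_p$. First work over $\mathbb C$, or over an algebraic closure of $\mathbb F_p(j)$. Choose an elliptic curve $E_1$ with $\operatorname{End}E_1=\mathbb Z$ and an isogeny $b:E_1\to E_2$ of degree 17. Then $\operatorname{Hom}(E_1,E_2)=\mathbb Zb$. Give $A_0=E_1\times E_2$ the product polarization $\lambda$, and put
$$\varepsilon=\begin{pmatrix}2&\hat b\\ b&9\end{pmatrix}.$$
This is symmetric and satisfies the required equation.

Suppose that $\lambda'$ is decomposable. Then it restricts to a principal polarization on some elliptic curve $F\subset A_0$. This curve is the image of $h=(x,yb):E_1\to A_0$ for some coprime integers $x,y$. We have $\ker h\subset\ker b$, so $E_1\to F$ has degree 1 or 17. Computing $h^*\lambda'$ shows that this degree equals $2x^2+34xy+153y^2$. Hence
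$$(2x+17y)^2+17y^2\in\{2,34\},$$
which has no integer solutions. So $\lambda'$ is indecomposable. This is an open condition, so we may specialize and assume that all the data are defined over $k$.

*The deformation.* Let $\mathcal H$ be the moduli scheme of triples $(A,\lambda,\varepsilon)$ with level-four structure, over $\mathbb C$ or $\mathbb Z_{(p)}$. It is locally of finite type. Let $\xi\in\mathcal H(k)$ be the point just constructed. Let $\mathcal H^\circ$ be the open subset where the characteristic is zero and $\lambda$ is geometrically indecomposable. We claim that $\xi$ lies in its closure. We treat the arithmetic case; over $\mathbb C$, omit $p$ and replace $W(k)$ by $\mathbb C$.

The deformation ring of $(A_0,\lambda)$ is $W(k)[[t_1,t_2,t_3]]$, with coordinates chosen so that $t_3=0$ parametrizes products of deformations of $E_1$ and $E_2$. The endomorphism $\varepsilon$ lifts exactly when $\lambda'$ does. On an abelian surface, the locus where a polarization lifts is defined by one equation $\theta=0$ [Oo, Theorem 2.3.3].

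The isogeny $b$ does not lift to the product of the universal deformations over $k[[t_1,t_2]]$, because their $j$-invariants are algebraically independent. So the nonunit $\theta$ does not lie in $(p,t_3)$. By unique factorization, $pt_3$ is not nilpotent modulo $\theta$.

There is therefore a deformation of $\xi$ over a discrete valuation ring in which $pt_3\neq0$. Its generic fibre is geometrically indecomposable. Otherwise, after a finite extension, the decomposition would extend to the abelian scheme and force $t_3=0$. This proves the claim.

Choose a one-dimensional integral subscheme of $\mathcal H$ through $\xi$ that meets $\mathcal H^\circ$. Let $R$ be a local ring of its normalization above $\xi$. Since $\lambda'$ is indecomposable on the special fibre, it is so on the generic fibre. ∎

### 3.5. End of the proof

We freely replace $K$ by finite extensions. In particular, we may choose $D$ smooth over $R$.

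By Weil's theorem, an indecomposable principally polarized abelian surface is a Jacobian. So $(A,\lambda)_K=J(C)$ and $(A,\lambda')_K=J(C')$ for curves $C,C'$ of genus two. Their stable reductions are of compact type, with polarized Jacobians $(A_0,\lambda)$ and $(A_0,\lambda')$. Hence $C'$ has smooth reduction, while $C$ reduces to two elliptic curves meeting in a point.

Divide the stable reductions by their hyperelliptic involutions. For $C'$ we get a line with six distinct branch points. For $C$ we get two lines, each carrying three of the six branch points. So we may write $C'=C_{a'}$ with the $a'_i\in R$ distinct modulo $\mathfrak m$, and $C=C_a$ with $a$ as in (6). Put
$$X=X_a,\qquad Y=X_{a'}.$$
Then §3.3 proves A(1) and A(3).

By (7), the isogenies $\varepsilon\mp1:J(C')\to J(C)$ induce similitudes $\gamma_9,\gamma_{13}:H^1(C)\to H^1(C')$ with multipliers 9 and 13. They agree modulo 2. Since $S_6\cong\mathrm{Sp}_4(\mathbb F_2)$, we can reorder the $a'_i$ so that both respect the level-two structures.

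The isogenies and the identifications (2) and (5) are algebraic and defined over $K$. So $\Psi(\gamma_9)$ and $\Psi(\gamma_{13})$ are Galois-equivariant. In the complex case they are isomorphisms of rational variations of Hodge structure.

Now $9$ is a square in $\mathbb Z_\ell^\times$ for $\ell\ne3$, and $13$ is a square in $\mathbb Z_3^\times$. Apply Lemma 3, fibrewise in the complex case and after an embedding $K\subset\mathbb C$ in the arithmetic case. This gives the integral isomorphisms in A(2).

Finally, (2) and (5) come from blow-ups and finite quotients. They therefore hold for rational Chow motives, with $\operatorname{Sym}^2h^1(C_a)$ in place of $\bigwedge^2H^1(C_a)$. The motive $h^1$ of a curve depends only on the isogeny class of its Jacobian. So $X$ and $Y$ have isomorphic motives. ∎

## 4. Proof of Theorem B

### 4.1. Linear sections of joins

Let $\mathrm{Gr}=\mathrm{Gr}(2,5)\subset\mathbb P^9$, and let $\Sigma\subset\mathbb P^{15}$ be the spinor tenfold. They have codimensions 3 and 5, canonical bundles $\mathcal O(-5)$ and $\mathcal O(-8)$, and Cohen–Macaulay affine cones. Each is projectively equivalent to its projective dual. Take factors $G_i\subset\mathbb P(V_i)$ and an integer $r$ as follows.

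| $n$ | $G_1,G_2,\dots$ | $r$ |
|---|---|---|
| 4 | $\mathrm{Gr},\Sigma$ | 13 |
| 5 | $\mathrm{Gr},\mathrm{Gr},\mathrm{Gr}$ | 15 |

Put $V=\bigoplus V_i$, which has dimension $2r$, and write $\hat G_i$ for the affine cones. The join $J=\mathbb P(\prod\hat G_i)\subset\mathbb P(V)$ is Cohen–Macaulay of dimension $r+n$.

Let $J^\circ\subset J$ be the open set where all components are nonzero. It is a torus bundle over $\prod G_i$, so it is smooth with canonical bundle $\mathcal O(-r)$. Moreover
$$\dim(J\setminus J^\circ)=r+n-7\le r-2.\tag{8}$$

Define $J^\vee\subset\mathbb P(V^\vee)$ and $J^{\vee\circ}$ in the same way from the dual varieties $G_i^\vee$. For a subspace $L\subset V$ of dimension $r$, put
$$X_L=J\cap\mathbb P(L),\qquad Y_L=J^\vee\cap\mathbb P(L^\perp).$$
Call such a section *good* if it is smooth of dimension $n$ and lies in $J^\circ$, respectively $J^{\vee\circ}$. General sections are good, by (8) and Bertini's theorem. Good sections have trivial canonical bundle. By self-duality, they all belong to one connected smooth family.

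**Lemma 6.** *A good section is a Calabi–Yau $n$-fold with $b_2=1$. If $n=5$, its integral cohomology is torsion-free and its only odd cohomology is $H^5$. Its even cohomology is then of type $(j,j)$ and constant in the family.*

*Proof.* By the homotopy and Gysin sequences, $\widehat{\mathrm{Gr}}\setminus0$ is simply connected. In degrees at most 5, its cohomology is $\mathbb Z$ in degrees 0 and 4, is zero otherwise, and comes from $\mathrm{Gr}$.

Projection to the last $G_i$ makes $J^\circ$ a fibre bundle whose fibre is a product of copies of $\widehat{\mathrm{Gr}}\setminus0$. So $J^\circ$ is simply connected with $b_2=1$. In degrees at most 5, its cohomology is free, lies in even degrees and comes from $\prod G_i$.

By the Lefschetz theorem for general linear sections of smooth quasi-projective varieties [GM, II.1.2], the inclusion $X_L\to J^\circ$ is an isomorphism on homotopy and homology in degrees less than $n$. The claims follow from universal coefficients and Poincaré duality. ∎

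**Proposition 7** (a case of Kuznetsov–Perry duality). *Over an algebraically closed field of characteristic zero, if $X_L$ and $Y_L$ are both good, then they are derived equivalent.*

*Proof.* The varieties $\mathrm{Gr}$ and $\Sigma$ have rectangular Lefschetz decompositions of lengths 5 and 8. Their homological projective duals are their classical duals, with decompositions of the same lengths [Ku, §§6.1–6.2].

By [KP, §3], their categorical join $\mathcal J$, iterated if $n=5$, is a Lefschetz category over $\mathbb P(V)$. Its length is the sum of the lengths, namely $r$. It is a $\mathbb P(V)$-linear semiorthogonal component of the derived category of the resolved join. The resolved join maps to $J$ and is an isomorphism over $J^\circ$, and the other components are supported over $J\setminus J^\circ$. Since $X_L$ is good, the base change $\mathcal J_{\mathbb P(L)}$ is therefore $D^b(X_L)$.

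By [KP, Theorem 4.1], the homological projective dual $\mathcal J^\natural$ is the categorical join of the $G_i^\vee$. In the same way, $\mathcal J^\natural_{\mathbb P(L^\perp)}=D^b(Y_L)$.

The main theorem of homological projective duality [KP, §2] identifies a semiorthogonal component of each of these two categories. On each side, the number of remaining components is the length minus the codimension of the linear section, if this is positive. Both lengths and both codimensions equal $r$, so there are none. ∎

### 4.2. A singular section with smooth dual

Fix a rational point $o=(0,o_2,\dots)\in J$ with $o_i\in\hat G_i\setminus0$ for $i\ge2$. Let $L$ be general among the subspaces containing $o$, and write $X_0=X_L$ and $Y_0=Y_L$.

**Proposition 8.** *The section $Y_0$ is good. The section $X_0$ is normal and integral, its only singular point is $o$, and $X_0\setminus o$ has trivial canonical bundle. The blow-up $\tilde X_0$ at $o$ is smooth. Its exceptional divisor $F$ is a general linear section of $\mathrm{Gr}$ of dimension $n-1$, and $K_{\tilde X_0}=(n-3)F$.*

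*Proof.* The variety $Y_0$ is cut from $J^\vee\cap\mathbb P(o^\perp)$ by $r-1$ general hyperplanes. By Bertini's theorem and (8), it suffices to show that the locus where $\mathbb P(o^\perp)$ is tangent to $J^{\vee\circ}$ has dimension at most $r-2$.

At a point $(y_i)$ of this locus, $o_i$ annihilates $T_{y_i}\hat G_i^\vee$ for each $i\ge2$. By projective reflexivity, $y_i$ lies in the conormal space of $\hat G_i$ at $o_i$. So the locus has dimension at most
$$\dim\hat G_1+\sum_{i\ge2}\operatorname{codim}G_i-1=\begin{cases}11&(n=4,\ r=13),\\12&(n=5,\ r=15).\end{cases}$$
Hence $Y_0$ is good.

The variety $X_0$ is cut from $J$ by $r$ general hyperplanes through $o$. By Bertini's theorem and (8), $X_0\setminus o$ is smooth of dimension $n$ and lies in $J^\circ$, so its canonical bundle is trivial. Also $X_0$ is connected and Cohen–Macaulay, hence normal and integral.

Near $o$ we have $J\cong\hat G_1\times U$, where $U$ is smooth of dimension $r+n-7$. The exceptional divisor of $\operatorname{Bl}_oJ$ is $\mathbb P(\hat G_1\times T_oU)$. On it, the transforms of our hyperplanes impose $r$ general linear equations. Use $r+n-7$ of them to eliminate the coordinates of $T_oU$. The remaining $7-n$ cut out a general linear section $F$ of $\mathrm{Gr}$, which is smooth of dimension $n-1$.

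The intersection of the $r$ transforms has dimension at least $n$ everywhere, and $F$ is cut out in it locally by one equation. So this intersection is smooth of dimension $n$ along $F$, and it equals $\tilde X_0$.

We have $\mathcal O_F(F)=\mathcal O(-1)$ and $K_F=\mathcal O(2-n)$. Adjunction gives $K_{\tilde X_0}=(n-3)F$. Since $F$ has degree 5, the point $o$ has multiplicity 5 and is singular. ∎

Write $L=\{\lambda_1=\dots=\lambda_r=0\}$, and put $L_t=\{\lambda_j+t\mu_j=0\}$ for general linear forms $\mu_j$. All these choices can be made over $\mathbb Q$. Let $\mathcal X$ and $\mathcal Y$ have fibres $X_{L_t}$ and $Y_{L_t}$.

On a neighbourhood of $t=0$, the family $\mathcal Y$ is smooth, the family $\mathcal X$ is flat because $J$ is Cohen–Macaulay, and all fibres with $t\ne0$ are good.

Apply Proposition 7 to the geometric generic fibres. By Orlov's theorem, the equivalence and its inverse have Fourier–Mukai kernels. These descend to a finite extension and spread out over a dense open subset of the corresponding curve. This proves B(2).

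### 4.3. There is no smooth filling

Suppose that $\mathcal X$ has a smooth filling whose geometric special fibre $W_0$ is a scheme. The variety $\tilde X_0$ has a nonzero top form, so Lemma 2 applies. Thus $W_0$ is birational to $X_0$, has trivial canonical bundle, and has $b_1=0$ and $b_2=1$.

It follows that $\operatorname{Pic}(W_0)\otimes\mathbb Q$ has dimension at most one. So any two nonzero effective divisors have linearly equivalent positive multiples. The complements of the members of an affine open cover are such divisors. Hence every nonzero effective divisor on $W_0$ is ample.

By Lemma 1, an open set $U\subset X_0$ with complement of codimension at least two embeds in $W_0$. The set $W_0\setminus U$ contains no divisor, since such a divisor would be ample and $U$ would have nonconstant regular functions.

So $\mathcal O(1)|_U$ extends to an ample line bundle on $W_0$ with the same section ring. Therefore
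$$W_0\cong\operatorname{Proj}\bigoplus_{m\ge0}H^0(U,\mathcal O(m))\cong X_0 .$$
This is impossible, because $X_0$ is singular. This proves B(1).

For B(5), spread out the families and $\tilde X_0$ over $\mathbb Z[1/N]$. For almost all $p$, both fibres at $t=p$ are good, and Proposition 8 remains true modulo $p$. Setting $t=p$ gives models over $\mathbb Z_{(p)}$ whose special fibres are the reductions of $X_0$ and $Y_0$. The argument just given works in every residue characteristic. The derived equivalence comes from Proposition 7 over $\bar{\mathbb Q}$.

### 4.4. Integral cohomology for $n=5$

We follow an argument used for Torelli counterexamples in [OR, BCP, Ma]. By Lemma 6 and the Atiyah–Hirzebruch spectral sequence, the Chern character identifies $K^1_{\rm top}$ of a good section with its $H^5(\mathbb Z)$.

A Fourier–Mukai equivalence induces an isomorphism on topological K-theory, compatible with its action on rational cohomology [AT, §2]. The latter preserves the Mukai pairing [H, §5.2], which on $H^5$ is a fixed nonzero multiple of the cup product pairing.

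The kernel of §4.2 therefore gives isometries $H^5(X_t,\mathbb Z)\cong H^5(Y_t,\mathbb Z)$. They are induced by a family of rational algebraic cycles of codimension five. So they are flat in $t$ and respect Hodge structures.

On even cohomology, use the constant identification from Lemma 6. It preserves products, Hodge structures and the hyperplane class. Products of $H^5$ with even classes of positive degree vanish, since there is no other odd cohomology. So the two maps together form a ring isomorphism. This proves B(3).

### 4.5. The motivic zeta function

Blow up $(o,0)$ in $\mathcal X$. The computation in Proposition 8, with $U\times\mathbb A^1$ in place of $U$, shows that the result is smooth. Its special fibre is the reduced normal crossing divisor $\tilde X_0+E$. Here $E$ is a general $n$-dimensional linear section of $\mathrm{Gr}$, and $E\cap\tilde X_0=F$. By adjunction, a relative volume form on $\mathcal X\setminus(o,0)$ vanishes to order $\nu=n-2$ along $E$.

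We work in the Grothendieck ring of complex varieties with $\mathbb L=[\mathbb A^1]$ inverted, and put $\kappa=1+\mathbb L^2$. The Schubert cells give $[\mathrm{Gr}]=\kappa[\mathbb P^4]$.

A smooth hyperplane section of $\mathrm{Gr}$ consists of the planes isotropic for a skew form of rank four. The planes containing the kernel form a $\mathbb P^3$. The others form an $\mathbb A^2$-bundle over a smooth quadric threefold. So its class is $\kappa[\mathbb P^3]$.

Let $G^{(e)}$ be a general linear section of $\mathrm{Gr}$ of codimension $e\le3$. The hyperplanes containing it form a $\mathbb P^{e-1}$ that misses $\mathrm{Gr}^\vee$. They give a Zariski locally trivial family of skew forms of rank four. Computing the class of the universal hyperplane section in two ways gives
$$\kappa[\mathbb P^3][\mathbb P^{e-1}]=\kappa[\mathbb P^4][\mathbb P^{e-2}]+\mathbb L^{e-1}[G^{(e)}].$$
Hence $[G^{(e)}]=\kappa[\mathbb P^{4-e}]$. In particular $[E\setminus F]=\kappa\mathbb L^\nu$ and $(\mathbb L-1)[F]=\kappa(\mathbb L^\nu-1)$.

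Put $x=T/(1-T)$ and $y=\mathbb L^{-\nu}T/(1-\mathbb L^{-\nu}T)$. Then $(\mathbb L^\nu-1)xy=x-\mathbb L^\nu y$. The formula for the zeta function on a normal crossing model [LN, §2.2] gives
$$Z(T)=[X_0\setminus o]\,x+[E\setminus F]\,y+(\mathbb L-1)[F]\,xy=\big([X_0\setminus o]+\kappa\big)\frac{T}{1-T}.$$
This proves B(4) and completes the proof of Theorem B. ∎

## References

* [AC] N. A'Campo, *Tresses, monodromie et le groupe symplectique*, Comment. Math. Helv. 54 (1979).
* [AT] N. Addington, R. Thomas, *Hodge theory and derived categories of cubic fourfolds*, Duke Math. J. 163 (2014).
* [Ar] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Cambridge Philos. Soc. 64 (1968).
* [Bo] C. Borcea, *K3 surfaces with involution and mirror pairs of Calabi–Yau manifolds*, in Mirror Symmetry II, 1997.
* [BCP] L. Borisov, A. Căldăraru, A. Perry, *Intersections of two Grassmannians in $\mathbb P^9$*, J. Reine Angew. Math. 760 (2020).
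* [CO] T. Chmiel, M. Oczko, *Counterexample to the Néron–Ogg–Shafarevich criterion for Calabi–Yau threefolds*, J. Algebra 701 (2026); arXiv:2309.04008.
* [CvS] S. Cynk, D. van Straten, *A special Calabi–Yau degeneration with trivial monodromy*, arXiv:1812.01622.
* [EF] D. Eriksson, G. Freixas i Montplet, *Spectrum of singularities, analytic torsion and Calabi–Yau degenerations*, arXiv:2609.12849.
* [GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
* [H] D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford, 2006.
* [Ka] E. Kani, *The moduli spaces of Jacobians isomorphic to a product of two elliptic curves*, Collect. Math. 67 (2016).
* [Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.
* [KLSV] J. Kollár, R. Laza, G. Saccà, C. Voisin, *Remarks on degenerations of hyper-Kähler manifolds*, arXiv:1704.02731.
* [Ku] A. Kuznetsov, *Hyperplane sections and derived categories*, Izv. Math. 70 (2006).
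* [KP] A. Kuznetsov, A. Perry, *Categorical joins*, J. Amer. Math. Soc. 34 (2021); arXiv:1804.00144.
* [LO] M. Lieblich, M. Olsson, *A stronger derived Torelli theorem for K3 surfaces*, arXiv:1512.06451.
* [LN] L. Lunardon, J. Nicaise, *Birational invariance of motivic zeta functions of K-trivial varieties, and obstructions to smooth fillings*, arXiv:2401.17772.
* [Ma] L. Manivel, *Double spinor Calabi–Yau varieties*, Épijournal Géom. Algébrique 3 (2019).
* [Oo] F. Oort, *Finite group schemes, local moduli for abelian varieties, and lifting problems*, Compositio Math. 23 (1971).
* [OR] J. C. Ottem, J. V. Rennemo, *A counterexample to the birational Torelli problem for Calabi–Yau threefolds*, J. London Math. Soc. 97 (2018).
* [V] C. Voisin, *Miroirs et involutions sur les surfaces K3*, Astérisque 218 (1993).
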